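\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\size}{\mathbf{s}}
\newcommand{\load}{\mathbf{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbb{I}[#1]}

\title{The Competitive Ratio of Move To Front\\ for Dynamic Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
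In MinUsageTime Dynamic Vector Bin Packing, jobs with $d$-dimensional resource demands arrive online and must be assigned to servers, which are paid for as long as they are busy. Move To Front assigns each job to the most recently used server that has room for it. Murhekar, Arbour, Mai, and Rao showed that its competitive ratio (CR) lies between $\max\{2\mu,(\mu+1)d\}$ and $(2\mu+1)d+1$, where $\mu$ is the ratio of the longest to the shortest job duration. They asked whether the lower bound can be raised to $2\mu d$.

We show that the CR is exactly $(d+1)\mu+d-1$ for every $d\ge1$ and every real $\mu\ge3$, so the answer is negative for $d\ge2$. For $1\le\mu<3$ we determine the CR up to an additive error less than $3$, and we show that the exact formula fails for $\mu<2$. We also prove the conjecture of Kamali and L\'opez-Ortiz that in one dimension the CR is at most $2\mu+1$, for every $\mu\ge1$. Finally, we show that every monotone Any Fit algorithm has CR at most $(\mu+1)d+\lceil\mu\rceil+1$.
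\end{abstract}

\section{Introduction}
A cloud service that rents its servers pays for the time during which they are in use. Jobs reach the service one at a time, and each must be placed on a server at once, without knowing how long it will run. Li, Tang, and Cai~\cite{LTC} modelled this task as \textit{MinUsageTime Dynamic Bin Packing}, with jobs as items and servers as bins. Since a job typically needs several resources, Murhekar, Arbour, Mai, and Rao~\cite{MAMR} extended the model to $d$-dimensional sizes. The resulting problem is called \textit{Dynamic Vector Bin Packing} (DVBP). The competitive ratio (CR) of an algorithm for DVBP depends on $d$ and on the ratio $\mu$ of the longest to the shortest item duration.

\paragraph{Move To Front.} Kamali and L\'opez-Ortiz~\cite{KL} proposed packing each item into the most recently used bin that can hold it. For $d=1$ they bounded the CR of this rule by $6\mu+7$ and, as recorded in~\cite{MAMR}, conjectured a bound of $2\mu+1$. Murhekar et al.\ proved that
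\[
\max\{2\mu,(\mu+1)d\}\;\le\; CR(MF)\;\le\;(2\mu+1)d+1.
\]
To our knowledge these are still the best published bounds, and the recent study of Lee and Tang~\cite{LT} quotes the same upper bound. They leave the conjecture open, and for $d\ge2$ and large $\mu$ they differ by a factor of about two. Murhekar et al.\ asked whether the lower bound can be improved to $2\mu d$, as it can for Next Fit.

\subsection{Our Contributions}
Our main result is that
\[
CR(MF)=(d+1)\mu+d-1\qquad\text{for all $d\ge1$ and all real $\mu\ge3$.}
\]
Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{itemize}[leftmargin=*]
\item We prove the upper bound $(d+1)\mu+d-1$ for $\mu\ge3$ (Theorem~\ref{thm:main}). The coefficient $2\mu d$ in~\cite{MAMR} allows for half-empty bins in each of the $d$ dimensions. But such bins can block each other's items only if they are loaded in the \emph{same} dimension, so the factor $2$ is paid only once. We obtain the exact constant with a potential function on a randomly shifted time grid.
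\item We prove the conjecture of Kamali and L\'opez-Ortiz for all $\mu\ge1$ (Theorem~\ref{thm:1d}). The conjectured bound is attained at $\mu=1$.
\item We bound the CR of every monotone Any Fit algorithm, including Move To Front, by $(\mu+1)d+\lceil\mu\rceil+1$ for all $\mu\ge1$ (Theorem~\ref{thm:monotone}). The previous bound for this class was $3\mu d+1$~\cite{LMNP}. Ours is smaller whenever $d\ge2$ or $\mu\ge2$.
\item We prove a lower bound for Move To Front for all $d$ and $\mu$ (Theorem~\ref{thm:lb}). It equals $(d+1)\mu+d-1$ for $\mu\ge2$ and is strictly larger for $\mu<2$.
\end{itemize}

We do not determine the exact CR for $\mu<3$, except when $d=\mu=1$. In that range our upper and lower bounds differ by less than $3$, whatever the value of $d$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
\textbf{Range} & \textbf{Lower Bound} & \textbf{Upper Bound}\\\hline\hline
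$d\ge1$, $\mu\ge1$ (previous~\cite{MAMR}) & $\max\{2\mu,(\mu+1)d\}$ & $(2\mu+1)d+1$\\\hline\hline
$d\ge1$, $\mu\ge3$ & $(d+1)\mu+d-1$ & $(d+1)\mu+d-1$ (Thm.~\ref{thm:main})\\\hline
$d=1$, $\mu\ge1$ & $\gamma(\mu)$ & $2\mu+1$ (Thm.~\ref{thm:1d})\\\hline
$d\ge1$, $\mu\ge1$ & $(d-1)(\mu+1)+\gamma(\mu)$ & $(\mu+1)d+\lceil\mu\rceil+1$ (Thm.~\ref{thm:monotone})\\\hline
\end{tabular}
\caption{Bounds on the CR of Move To Front, with $\gamma(\mu)=\max\{3,\frac43(\mu+1),2\mu\}$. The new lower bounds are all from Theorem~\ref{thm:lb}.}\label{tab:results}
\end{table}

\subsection{Further Related Work}
For DVBP, First Fit has CR between $(\mu+1)d$ and $(\mu+2)d+1$, and Next Fit has CR between $2\mu d$ and $2\mu d+1$~\cite{MAMR}. Monotone Any Fit algorithms were introduced by Li, Masoori, Narayanan, and Pankratov~\cite{LMNP}. Lee and Tang~\cite{LT} proved the bound $(\mu+2)d+1$ for a clairvoyant member of this class. They also gave an Any Fit version of Next Fit with CR at least $2\mu d$.

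We use several earlier ideas. Ordering the open bins within a time window, and charging each bin to an item that it rejected, is the method of~\cite{KL,LMNP}. The factor $d+1$ for pairwise incompatible vectors goes back to the analysis of list scheduling with $d$ resources by Garey and Graham~\cite{GG}. Proposition~\ref{prop:round} below is a version of that static fact, phrased through the standard threshold rounding that proves half-integrality of the vertex cover relaxation~\cite{NT}. Our lower bound builds on the $2\mu$ example of~\cite{TLRC,MAMR} and the $(\mu+1)d$ example of~\cite{MAMR}.

\paragraph{Organization.} Section~\ref{sec:prelim} contains definitions and basic tools. Sections~\ref{sec:main}, \ref{sec:1d}, and~\ref{sec:monotone} prove the three upper bounds, and Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:conclusion} describes what remains open.

\section{Notation and Preliminaries}\label{sec:prelim}
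All vectors lie in $\mathbb{R}_{\ge0}^d$ and are compared coordinatewise. We write $\one$ for the all-ones vector, $\be_j$ for the $j$th unit vector, and $\ind{\cdot}$ for an indicator. Two vectors $\bv,\bv'$ \textit{conflict} if $\norm{\bv+\bv'}_\infty>1$.

Given a threshold $\theta\in(0,1/2)$, define for a number $x\ge0$ and a vector $\bv$
\[
\rho(x)=\tfrac12\ind{x>\theta}+\tfrac12\ind{x>1-\theta},\qquad
\lambda(\bv)=\sum_{j=1}^d\rho(\bv_j).
\]
We call $\bv$ \textit{tiny} if $\norm{\bv}_\infty\le\theta$, \textit{full} if $\norm{\bv}_\infty>1-\theta$, and \textit{light} if $\lambda(\bv)=1/2$. Thus a light vector has exactly one coordinate above $\theta$ and is not full. Every vector that is neither tiny nor light, in particular every full vector, has $\lambda(\bv)\ge1$.

\begin{proposition}\label{prop:round}
The rounding has the following properties.
\begin{enumerate}
\item[(i)] If $\theta$ is uniform in $(0,1/2)$, then $\E\rho(x)=\min\{x,1\}$. Hence $\E\lambda(\bv)\le\norm{\bv}_1$.
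\item[(ii)] A vector that conflicts with a tiny vector is full.
\item[(iii)] If $k\ge2$ light vectors conflict pairwise, then their sum has $L_\infty$ norm greater than $k/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), the expectation is $\frac12\cdot2x$ if $x\le\frac12$, it is $\frac12+\frac12(2x-1)$ if $\frac12\le x\le1$, and it is $1$ if $x\ge1$. Part (ii) is immediate. For (iii), suppose two light vectors have sum greater than $1$ in coordinate $j$. Neither entry exceeds $1-\theta$, so both exceed $\theta$. A light vector has only one such coordinate, so the same $j$ serves for all pairs. Adding the $\binom k2$ inequalities and dividing by $k-1$ proves (iii).
\end{proof}

\subsection{Problem Definition}
\paragraph{Problem Instance.} We follow the model of~\cite{MAMR}. The input is a finite list $\R$ of items in order of arrival. Item $r$ has size $\size(r)\in[0,1]^d$ and is \textit{active} during $I(r)=[a(r),e(r))$. Its duration $\ell(I(r))=e(r)-a(r)$ lies in $[1,\mu]$. Items with equal arrival times are presented in list order.

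\paragraph{Problem Objective.} Each item is packed irrevocably on arrival. The \textit{load} of a bin is the total size of its active items and must never exceed $\one$. We write $\load_B(t)$ for the load of bin $B$ once all items arriving by time $t$ have been packed. A bin is \textit{open} from its first item until it becomes empty. It is then \textit{closed} and never used again. If algorithm $\A$ has $n(t)$ open bins at time $t$, its cost is $\cost(\A,\R)=\int n(t)\,dt$. All integrals are over $\mathbb{R}$.

\subsection{Any Fit Packing Algorithms}
The algorithms we consider keep all open bins in an ordered list. They pack an item into the first bin in which it fits, and open a new bin if there is none. Such an algorithm is \textit{monotone}~\cite{LMNP} if a bin never overtakes another open bin during a period in which it receives no item. \textit{Move To Front} (MF) moves the bin that has just received an item to the front and changes nothing else, so it is monotone.

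\begin{lemma}\label{lem:block}
Suppose MF packs $r$ into $B$, and $r$ is the first item that $B$ receives after time $\tau$. If another bin $C$ is open at that moment and has already received an item after time $\tau$, then $\size(r)$ conflicts with the current load of $C$.
\end{lemma}
\begin{proof}
Either $B$ is new or $C$ precedes $B$ in the list. In both cases MF tried $C$ and rejected it.
\end{proof}

\paragraph{Competitive Ratio.} Let $\opt(t)$ be the least number of bins that can hold the items active at time $t$, and let $\opt(\R)=\int\opt(t)\,dt$. For fixed $d$ and $\mu$, we define $CR(\A)=\sup_\R\cost(\A,\R)/\opt(\R)$. As in~\cite{MAMR}, the optimum may repack items. Our lower bound uses no repacking, so all results also hold against an optimum that may not.

\subsection{Lower Bounds on the Optimum Cost}
The first two parts of the next lemma are standard bounds on the optimum. The third lets us apply them at times one unit apart.

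\begin{lemma}\label{lem:opt}
The following hold.
\begin{enumerate}
\item[(i)] $\opt(t)\ge\norm{\sum_B\load_B(t)}_\infty$, and $\opt(t)\ge1$ if some bin is open at $t$.
\item[(ii)] $\sum_{r\in\R}\norm{\size(r)}_1\,\ell(I(r))\le d\cdot\opt(\R)$.
\item[(iii)] An item arriving in $(t-1,t]$ is active at $t$. Hence an item that is active at some time in $[t-1,t]$ is active at $t-1$ or at $t$, and the load of a bin $B$ is at most $\load_B(t-1)+\load_B(t)$ throughout this interval.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because bins have capacity $\one$. It gives $\sum_{r:\,t\in I(r)}\norm{\size(r)}_1\le d\cdot\opt(t)$, which integrates to (ii). Part (iii) holds because durations are at least $1$.
\end{proof}

\section{Upper Bound on the Competitive Ratio of Move To Front}\label{sec:main}
\begin{theorem}\label{thm:main}
For every $d\ge1$ and every real $\mu\ge3$, the competitive ratio of Move To Front for DVBP is at most $(d+1)\mu+d-1$.
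\end{theorem}

We write the bound as $(\mu+1)d+(\mu-1)$. The first term pays each bin in proportion to its own load. The second pays for the light bins, which at any one time are all loaded in the same dimension.

Choose $u\in[0,1)$ and $\theta\in(0,1/2)$ uniformly and independently. For $i\in\mathbb{Z}$, let $t_i=u+i$ and $K_i=\opt(t_i)$. We call $t_i$ a \textit{grid point} and $(t_{i-1},t_i]$ \textit{round} $i$. An interval of length $\ell$ contains $\ell$ grid points in expectation, and so
\begin{equation}\label{eq:K}
\E\sum_iK_i=\opt(\R).
\end{equation}

Let $T_i$ be the set of bins that receive an item in round $i$. By Lemma~\ref{lem:opt}(iii), they are all open at $t_i$. The \textit{age} of $B\in T_i$ is $g_i(B)=i-h$, where $h<i$ is the largest index with $B\in T_h$. If there is no such index, the age is $\infty$. Let $z_i$ be the number of bins of $T_{i-1}$ that are no longer open at $t_i$. Finally, put
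\[
c(g)=g\ \text{ for } g\in\{0,1,2\},\qquad c(g)=\mu\ \text{ for } 3\le g\le\infty.
\]
We first express the cost in terms of rounds.

\begin{claim}\label{clm:cost}
$\displaystyle\cost(MF,\R)\le\E\sum_i\Big(\sum_{B\in T_i}c(g_i(B))-z_i\Big)$.
\end{claim}
\begin{proof}
Cut the usage period of each bin into half-open \textit{gaps} at the times when it receives items. Every gap has length $\ell\le\mu$, since the items present at its start depart within time $\mu$. Charge $c(g)$ for a gap that contains $g$ grid points. If $\ell\ge3$, then $g\ge3$ and the charge is $\mu\ge\ell$. If $\ell<3$, then $g\le3$, so $c(g)\ge g$ and the expected charge is at least $\ell$. Thus the expected total charge is at least the cost.

A gap from an arrival in round $h$ to an arrival in round $i$ contains $i-h$ grid points. Hence the gaps of $B$ other than its last are charged $\sum c(g_i(B))$ in total, summed over the rounds in which $B$ has finite age. The last gap is charged at most $\mu=c(\infty)$, and we assign this amount to the first round of $B$. If $B$ is counted in some $z_i$, then $t_{i-1}$ is the only grid point in its last gap. That gap is then charged only $1\le\mu-1$, which allows us to subtract $z_i$.
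\end{proof}

For $B\in T_i$, we abbreviate
\[
\by=\load_B(t_{i-1}),\qquad \bw=\load_B(t_i),\qquad \bv=\by+\bw,
\]
and write $\by(B),\bw(B),\bv(B)$ when the bin needs to be named. By Lemma~\ref{lem:opt}(iii), the load of $B$ is at most $\bv$ throughout round $i$, and each item it receives in that round has size at most $\bw$. We give $B$ the following \textit{payment} in round $i$:
\[
p_i(B)=\begin{cases}
2\rho(\norm{\bw}_\infty)+2\rho(\norm{\bv}_\infty)-2\rho(\norm{\by}_\infty)&\text{if }g_i(B)=1,\\
(\mu+1)\lambda(\bv)&\text{if }g_i(B)=2,\\
(\mu+1)\lambda(\bv)+(\mu-1)\norm{\by}_1&\text{if }g_i(B)\ge3.
\end{cases}
\]

\begin{claim}\label{clm:pay}
$\displaystyle\E\sum_i\sum_{B\in T_i}p_i(B)\le(\mu+1)d\cdot\opt(\R)$.
\end{claim}
\begin{proof}
Fix $u$. We use Proposition~\ref{prop:round}(i) to show that
\begin{equation}\label{eq:pay}
\E_\theta\,p_i(B)\le(\mu+1)\sum_{i-g_i(B)<k\le i}\norm{\load_B(t_k)}_1.
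\end{equation}
For age $1$, since $\norm{\by}_\infty\le1$, the expectation is at most
\[
2\norm{\bw}_\infty+2\norm{\bv}_\infty-2\norm{\by}_\infty\le4\norm{\bw}_\infty\le(\mu+1)\norm{\bw}_1.
\]
For age $2$, it is at most $(\mu+1)(\norm{\by}_1+\norm{\bw}_1)$. For age at least $3$, the bin received no item in round $i-1$, so $\by\le\load_B(t_{i-2})$ and the term $k=i-2$ covers the extra payment.

For a fixed bin, the ranges of $k$ in~\eqref{eq:pay} for different rounds are disjoint. So the expected total payment is at most
\[
(\mu+1)\,\E\sum_k\sum_B\norm{\load_B(t_k)}_1=(\mu+1)\sum_{r\in\R}\norm{\size(r)}_1\,\ell(I(r)),
\]
and Lemma~\ref{lem:opt}(ii) completes the proof.
\end{proof}

We now fix $u$, $\theta$, and a round $i$, and compare charges with payments. Call $B\in T_i$ \textit{exceptional} if $\bw(B)$ is tiny and $\bv(B)$ is not full.

\begin{claim}\label{clm:conflict}
The vectors $\bv(B)$, $B\in T_i$, conflict pairwise, and at most one bin of $T_i$ is exceptional.
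\end{claim}
\begin{proof}
Take distinct $B,C\in T_i$, where $C$ is the first of the two to receive an item in round $i$. By Lemma~\ref{lem:block} with $\tau=t_{i-1}$, the vectors $\bw(B)$ and $\bv(C)$ conflict. Hence so do $\bv(B)$ and $\bv(C)$. Moreover, if $\bw(B)$ is tiny then $\bv(C)$ is full, so the two bins are not both exceptional.
\end{proof}

A bin that ends a round with a full load can be kept open very cheaply in the next round. We therefore make it set aside one unit, which it gets back if it receives an item in the next round. Accordingly, define the \textit{deficit} of $B\in T_i$ as
\[
\delta(B)=c(g_i(B))+\ind{\bw\text{ full}}-\ind{g_i(B)=1\text{ and }\by\text{ full}}-p_i(B).
\]
If $B$ has age $1$, expanding the definition of $\rho$ gives
\begin{align}
\delta(B)&=1-\ind{\bw\text{ not tiny}}-\ind{\bv\text{ full}}-\ind{\by\text{ tiny and }\bv\text{ not tiny}}\notag\\
&\le\ind{B\text{ exceptional}}-\ind{\by\text{ tiny and }\bv\text{ not tiny}}.\label{eq:age1}
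\end{align}
The next claim handles the set $N\subseteq T_i$ of bins of age at least $2$.

\begin{claim}\label{clm:old}
Every $B\in N$ with $\lambda(\bv(B))\ge1$ has $\delta(B)\le0$. Moreover,
\[
\sum_{B\in N}\delta(B)\le(\mu-1)K_i+\ind{N\text{ contains an exceptional bin}}.
\]
\end{claim}
\begin{proof}
The first statement holds because such a bin is paid at least $\mu+1$. For the second, we may assume $N\neq\emptyset$, so that $K_i\ge1$.

Suppose $\bv(B)$ is tiny for some $B\in N$. Then $B$ is exceptional and $\delta(B)\le\mu\le(\mu-1)K_i+1$. By Claim~\ref{clm:conflict} and Proposition~\ref{prop:round}(ii), every other bin of $N$ has $\bv$ full and thus deficit at most $0$.

Otherwise, only bins with $\bv$ light can have positive deficit. For these, $\bw$ is not full. Those of age $2$ have deficit $2-(\mu+1)/2\le0$. Let $S$ consist of those of age at least $3$. Then
\[
\sum_{B\in N}\delta(B)\le\sum_{B\in S}\delta(B)=(\mu-1)\Big(\frac{|S|}2-\sum_{B\in S}\norm{\by(B)}_1\Big).
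\]
If $|S|\le1$, this is at most $(\mu-1)K_i$. If $|S|\ge2$, the same bound follows from Proposition~\ref{prop:round}(iii) and Lemma~\ref{lem:opt}(i), which give
\[
\frac{|S|}2<\Big\lVert\sum_{B\in S}\bv(B)\Big\rVert_\infty\le\sum_{B\in S}\norm{\by(B)}_1+K_i.\qedhere
\]
\end{proof}

So far we may lose one unit per round on the exceptional bin. We recover it in the following round, when this nearly empty bin is close to the front of the list. Let $D_i=1$ if $\load_B(t_i)$ is tiny for some $B\in T_i$, and let $D_i=0$ otherwise.

\begin{claim}\label{clm:round}
$\displaystyle\sum_{B\in T_i}\delta(B)\le(\mu-1)K_i+z_i+D_i-D_{i-1}$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:conflict}, there are at most $D_i$ exceptional bins. Hence~\eqref{eq:age1} and Claim~\ref{clm:old} give
\begin{equation}\label{eq:basic}
\sum_{B\in T_i}\delta(B)\le(\mu-1)K_i+D_i.
\end{equation}
This suffices if $D_{i-1}=0$ or $z_i\ge1$. So assume that some $C\in T_{i-1}$ has a tiny load at $t_{i-1}$ and stays open throughout round $i$. There are two cases.
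\begin{itemize}[leftmargin=*]
\item Suppose $C\in T_i$ and $\bv(C)$ is not tiny. Then $C$ has age $1$, and the last term of~\eqref{eq:age1} improves~\eqref{eq:basic} by $1$.
\item Suppose $C\notin T_i$ or $\bv(C)$ is tiny. Then the load of $C$ is tiny throughout round $i$. For each $B\in N$, the first item that $B$ receives after $t_{i-2}$ arrives in round $i$. By Lemma~\ref{lem:block} with $\tau=t_{i-2}$, its size conflicts with the load of $C$ and is therefore full. So $\bv(B)$ is full, and $\delta(B)\le0$ by Claim~\ref{clm:old}. By~\eqref{eq:age1}, the total deficit is now at most $D_i$. This suffices because $(\mu-1)K_i\ge1$.\qedhere
\end{itemize}
\end{proof}

Let $F_i$ be the number of bins $B\in T_i$ for which $\load_B(t_i)$ is full. Bins of age $1$ belong to $T_{i-1}$, so at most $F_{i-1}$ of them have $\by$ full. Claim~\ref{clm:round} therefore implies
\[
\sum_{B\in T_i}c(g_i(B))-z_i+(F_i-D_i)-(F_{i-1}-D_{i-1})\le\sum_{B\in T_i}p_i(B)+(\mu-1)K_i.
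\]
The potential $F_i-D_i$ vanishes for large $|i|$, so it cancels when we sum over $i$. Taking expectations and using Claims~\ref{clm:cost} and~\ref{clm:pay} and equation~\eqref{eq:K}, we obtain
\[
\cost(MF,\R)\le\big((\mu+1)d+\mu-1\big)\cdot\opt(\R),
\]
which is Theorem~\ref{thm:main}.

\section{Upper Bound on the Competitive Ratio in One Dimension}\label{sec:1d}
For $d=1$ and $\mu\ge3$, Theorem~\ref{thm:main} gives the bound $2\mu$. A separate argument proves the conjecture of Kamali and L\'opez-Ortiz in its whole range.

\begin{theorem}\label{thm:1d}
For $d=1$ and every real $\mu\ge1$, the competitive ratio of Move To Front is at most $2\mu+1$.
\end{theorem}

Fix a time $t$, and let $\alpha=t-\mu$ and $\beta=t-\mu+1$. Let $A(t)$ be the total size of the items arriving in $(\beta,t]$, and put
\[
U(t)=\opt(\alpha)+2\,\opt(\beta)+2A(t).
\]
Each of the $n=n(t)$ bins open at $t$ received an item in $(\alpha,t]$. Order these bins as $B_1,\dots,B_n$ according to their first such items $r_1,\dots,r_n$, and let $x_k$ be the size of $r_k$. By Lemma~\ref{lem:block}, the item $r_k$ did not fit in any of $B_1,\dots,B_{k-1}$. Let $r_1,\dots,r_m$ be those of these items that arrive by time $\beta$.

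\begin{claim}\label{clm:early}
$m\le\opt(\alpha)+2\,\opt(\beta)$.
\end{claim}
\begin{proof}
The items $r_1,\dots,r_m$ are active at $\beta$, which settles the case $m\le1$. If $m\ge2$, Lemma~\ref{lem:opt}(iii) gives $\load_{B_k}(\alpha)+\load_{B_k}(\beta)+x_{k+1}>1$ for $1\le k<m$. Summing over $k$ yields $m-1<\opt(\alpha)+2\,\opt(\beta)$. The claim follows because both sides are integers.
\end{proof}

\begin{claim}\label{clm:late}
If $n\ge2$, then $n\le U(t)$.
\end{claim}
\begin{proof}
If $x_k>1/2$ for all $k>m$, then $n-m\le2A(t)$ and Claim~\ref{clm:early} finishes the proof. Otherwise, let $k>m$ be the largest index with $x_k\le1/2$, and let $h=\max\{k,2\}$. Just after $r_h$ is packed, the items in $B_1,\dots,B_h$ have total size greater than
\[
(h-1)(1-x_h)+x_h=1+(h-2)(1-x_h)\ge h/2,
\]
where we used that $h=2$ or $x_h\le1/2$. The items $r_{h+1},\dots,r_n$ go to other bins, and each is larger than $1/2$. Every item counted here is active at $\beta$ or arrives in $(\beta,t]$. Hence $n/2<\opt(\beta)+A(t)\le U(t)/2$.
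\end{proof}

Let $\chi(t)=\ind{n(t)\ge1}$. For every $t$ we have
\[
n(t)\le U(t)+\chi(t)-\chi(t-\mu+1).
\]
If $n(t)\ge2$, this follows from Claim~\ref{clm:late}. If $n(t)\le1$, it holds because $n(t)=\chi(t)$ and $U(t)\ge\chi(\beta)$. We now integrate over $t$. The two $\chi$ terms cancel, and each item contributes to $A(t)$ for a period of length $\mu-1$. Since durations are at least $1$, Lemma~\ref{lem:opt}(ii) gives
\[
\cost(MF,\R)\le3\,\opt(\R)+2(\mu-1)\sum_{r\in\R}\size(r)\le(2\mu+1)\cdot\opt(\R),
\]
which is Theorem~\ref{thm:1d}.

\section{Upper Bound on the Competitive Ratio of Monotone Any Fit Algorithms}\label{sec:monotone}
\begin{theorem}\label{thm:monotone}
For every $d\ge1$ and every real $\mu\ge1$, each monotone Any Fit algorithm $\A$ for DVBP has competitive ratio at most $(\mu+1)d+\lceil\mu\rceil+1$.
\end{theorem}

Fix a time $t$ with $n(t)\ge1$. For a bin $B$ open at $t$, let $\bv(B)$ now denote the total size of its items that are active at some time in $[t-\mu,t]$.

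\begin{claim}\label{clm:window}
These $n(t)$ vectors conflict pairwise.
\end{claim}
\begin{proof}
Take two bins open at $t$. If the younger one was opened after $t-\mu$, its first item did not fit in the older one. Otherwise, both are in the list at time $t-\mu$, say $C$ ahead of $B$. The bin $B$ receives an item in $(t-\mu,t]$. By monotonicity, $C$ is still ahead of $B$ when the first such item arrives, so this item did not fit in $C$.
\end{proof}

Let $M(t)=\sum_{k=0}^{\lceil\mu\rceil}\opt(t-k)$. Parts (i) and (iii) of Lemma~\ref{lem:opt} show that $M(t)\ge1$ and $M(t)\ge\norm{\sum_B\bv(B)}_\infty$. It follows that for every $\theta$,
\[
\sum_B\big(1-\lambda(\bv(B))\big)\le M(t).
\]
Indeed, if one vector is tiny, then all others are full and the left side is at most $1$. If none is tiny, the left side is at most half the number of light vectors. This is at most $1/2$ or, by Proposition~\ref{prop:round}(iii), at most $\norm{\sum_B\bv(B)}_\infty$.

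Averaging over $\theta$ gives $n(t)\le\sum_B\norm{\bv(B)}_1+M(t)$. An item $r$ contributes to this sum for a set of times $t$ of measure at most $\ell(I(r))+\mu\le(\mu+1)\ell(I(r))$. Integrating and applying Lemma~\ref{lem:opt}(ii), we get
\[
\cost(\A,\R)\le(\mu+1)d\cdot\opt(\R)+(\lceil\mu\rceil+1)\cdot\opt(\R),
\]
which is Theorem~\ref{thm:monotone}.

\section{Lower Bound on the Competitive Ratio of Move To Front}\label{sec:lb}
\begin{theorem}\label{thm:lb}
For every $d\ge1$ and every real $\mu\ge1$, the competitive ratio of Move To Front for DVBP is at least
\[
(d-1)(\mu+1)+\max\Big\{3,\ \tfrac43(\mu+1),\ 2\mu\Big\}.
\]
For $\mu\ge2$, this equals $(d+1)\mu+d-1$.
\end{theorem}
\begin{proof}
Let $(q_0,\dots,q_{m-1})$ be one of the sequences $(2)$, $(2,4)$, or $(2,3,\dots,3)$. Only the first is needed to match Theorem~\ref{thm:main}. Each sequence satisfies
\begin{equation}\label{eq:q}
1-\frac1{q_i}\le\frac1{q_{i-1}}+\frac1{q_i}\le\frac56\qquad(1\le i<m).
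\end{equation}
Let $n$ be a positive multiple of $12$, let $\eta\in(0,1/2)$, and put $\tau_i=i(1-\eta)$ and $\eps_i=\eps/2^i$. We use \textit{large} items of duration $1$ and \textit{small} items of duration $\mu$. For $i=0,\dots,m$, phase $i$ presents the following items at time $\tau_i$, in order. Phase $0$ omits Step~1, and phase $m$ consists of Step~1 only.
\begin{enumerate}
\item $(d-1)n/q_{i-1}$ small items of size $\eps_{i-1}\one$.
\item $n$ pairs, each consisting of a large item of size $\frac1{q_i}\be_d+\frac{\eps_i}4(\one-\be_d)$ followed by a small item of size $2\eps_i\one$.
\item For each $j=1,\dots,d-1$, a further $n/q_i$ pairs, each consisting of a large item of size $(1-\eps_i)\be_j$ followed by a small item of size $2\eps_i(\one-\be_j)$.
\end{enumerate}
We choose $\eps>0$ so small that all the small items together have size at most $\frac16\one$.

We show by induction that MF behaves as follows. Step~2 always packs one pair into each of the same $n$ \textit{core} bins. Step~3 opens a new \textit{side} bin for each pair. Step~1 adds one item to each side bin of the previous phase.

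In Step~2 of phase $0$, each bin opened so far has load greater than $1/2$ in dimension $d$. So each large item opens a new bin, and the following small item joins it. These are the core bins.

Consider Step~3 of phase $i$. Before each pair, every open bin has load at least $2\eps_i$ in every dimension. This is clear for core bins and for side bins of phase $i$. An open side bin of an earlier phase $h$ still holds the item of size $\eps_h\one\ge2\eps_i\one$ that it received in Step~1, because that item is its last to depart. Hence each large item opens a new bin, and the following small item joins it. After this step, the list begins with the side bins of phase $i$, followed by the core bins.

Now let $i\ge1$. At time $\tau_i$, the large items of phase $i-1$ are still active, and those of earlier phases have departed. Each side bin of phase $i-1$ has load exactly $1-\eps_{i-1}$ in one dimension $j<d$, and load $2\eps_{i-1}$ in the others. So it takes exactly one item of Step~1, after which its load in dimension $j$ is $1$ and it rejects every item of Step~2. By the first inequality of~\eqref{eq:q}, a core bin that has received its pair in Step~2 rejects further large items. By the second, a core bin that has not yet received a pair has room for one. Since all remaining bins lie behind the core bins in the list, each core bin receives exactly one pair. This completes the induction.

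Let $S=\sum_{i=0}^{m-1}1/q_i$. Each core bin is open for time $\tau_{m-1}+\mu$, and each of the $(d-1)nS$ side bins is open for time $\mu+1-\eta$.

An offline algorithm can put all the small items into one bin, at cost at most $m+\mu$. It can put the large items of phase $i$ into $n/q_i$ bins of cost $1$, each holding $q_i$ items of Step~2 and, for each $j<d$, one item of Step~3. Such a bin has load $1$ in dimension $d$ and load $1-\eps_i+q_i\eps_i/4\le1$ in the others. Therefore
\[
CR(MF)\ge\frac{(d-1)nS(\mu+1-\eta)+n\big((m-1)(1-\eta)+\mu\big)}{nS+m+\mu}.
\]
Letting $n\to\infty$ and $\eta\to0$ gives
\[
CR(MF)\ge(d-1)(\mu+1)+\frac{m-1+\mu}{S}.
\]
The last term is $2\mu$ for the sequence $(2)$ and $\frac43(\mu+1)$ for $(2,4)$. For $(2,3,\dots,3)$, it tends to $3$ as $m\to\infty$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Theorems~\ref{thm:main} and~\ref{thm:lb} show that the competitive ratio of Move To Front is exactly $(d+1)\mu+d-1$ for $\mu\ge3$. This is smaller than $2\mu d$ by $(d-1)(\mu-1)$. It exceeds the lower bound $(\mu+1)d$ for all Any Fit algorithms~\cite{MAMR} by only $\mu-1$, independently of the dimension.

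The exact ratio for $\mu<3$ remains open, apart from the value $3$ at $d=\mu=1$. The bounds of Theorems~\ref{thm:monotone} and~\ref{thm:lb} differ there by at most $\lceil\mu\rceil-\mu+2<3$. The formula of Theorem~\ref{thm:main} cannot extend below $\mu=2$, since $\frac43(\mu+1)>2\mu$ in that range. It is natural to ask whether it holds for all $\mu\ge2$ and, more generally, whether Theorem~\ref{thm:lb} is tight for every $\mu\ge1$.

\end{document}
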